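\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nprp}{\mathbf{NP}^{\mathbf{RP}}}

\title{An Elementary Proof of the Complexity Bounds\\ for the Orbit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chonev, Ouaknine and Worrell proved that one can decide in $\nprp$ whether the
orbit of a rational vector under a rational matrix meets a given subspace of
dimension at most three, and in polynomial time if the subspace is a line. We
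give a short proof of this theorem. The earlier arguments rest on complex and
$p$-adic lower bounds for linear forms in logarithms. We replace both by one
inequality, which we prove from the pigeonhole principle and a Wronskian.
\end{abstract}

\section{Introduction}

The \emph{Orbit Problem} originates in Harrison's work on linear sequential
machines~\cite{Har}. Kannan and Lipton~\cite{KL} solved it in polynomial time
when the target is a single vector, and went on to ask about the following
version.
\begin{quote}
\emph{Input:} a matrix $\A\in\Q^{m\times m}$, a vector $\x\in\Q^m$, and a basis
of a subspace $\V\subseteq\Q^m$.\\
\emph{Question:} is there a \emph{witness}, that is, an
$n\in\N=\{0,1,\dots\}$ with $\A^n\x\in\V$?
\end{quote}
When $\V$ is a hyperplane this is the \emph{Skolem Problem}, which asks whether
a linear recurrence sequence has a zero.

Chonev, Ouaknine and Worrell~\cite{COW} showed that, with $m$ unrestricted, the
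problem is in $\mathbf{PTIME}$ for $\dim\V=1$ and in $\nprp$ for $\dim\V\le3$.
They reduce it to recurrences of order at most four by a case analysis on the
eigenvalues of $\A$. A second case analysis, on the multiplicities and sizes of
the characteristic roots, bounds the zeros of these recurrences. That analysis
uses Baker's theory of linear forms in logarithms, its $p$-adic counterpart, and
a geometric estimate for three roots of equal modulus.

We prove the same theorem without any of these three tools. The proof has three
steps.
\begin{enumerate}
\item Membership in $\V$ is expressed by the vanishing of minors. In suitable
coordinates each minor involves at most four eigenvalues. Treating all the
minors at once removes the first case analysis.
\item Among at most four algebraic numbers with no quotient a root of unity, at
most \emph{two} are largest for a suitable absolute value. Three dominant roots
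therefore never need to be considered.
\item Two dominant roots lead to an inequality
$|\alpha^n-\beta|_v\le e^{-\varepsilon n}$. We bound $n$ by one elementary
argument that covers the Archimedean and $p$-adic cases together.
\end{enumerate}
The results we quote are textbook facts on heights, Siegel's lemma,
polynomial-time factoring of polynomials, and randomised zero testing of
arithmetic circuits.

A small example shows the two kinds of witness that occur. Take
$\A=\mathrm{diag}(2,-2,3)$ and $\x=(1,1,1)^T$. The orbit meets the plane
$y_1+y_2=0$ when $2^n+(-2)^n=0$. Here two terms cancel on a whole residue class,
so a large witness can be exchanged for a small one. The orbit meets the plane
$9y_1+9y_2=8y_3$ when $9\cdot2^n+9(-2)^n=8\cdot3^n$. This holds on no residue
class identically, and $n=2$ is the only witness. In general we show that every
witness beyond an exponential threshold is of the first kind.

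\subsection{Related Work}

The method of dominant roots for recurrences of low order is due to Mignotte,
Shorey and Tijdeman~\cite{MST} and to Vereshchagin~\cite{Ver}. Bacik~\cite{Bac}
extended it to all algebraic recurrences with four distinct roots; see
Bilu~\cite{Bilu} for an exposition. Lemma~\ref{lem:place} uses Bacik's idea of
composing an absolute value with complex conjugation. It sharpens his lemma,
which allows three dominant roots in the Archimedean case.

Bacik and Varonka~\cite{BV} view the Orbit Problem as a search for common zeros
of several recurrences, as we do, and treat larger targets when the orbit has
large dimension. Their reduction combined with~\cite{Bac} is the shortest
earlier route to three-dimensional targets that we know. It still needs both
theories of linear forms in logarithms and the three-root estimate. From
\cite{COW} we keep the elimination of the coordinates along $\V$, the passage to
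residue classes, the use of congruences when $\dim\V=1$, and the final
guess-and-check algorithm.

Inequalities like that of Lemma~\ref{lem:approx} go back to Gelfond~\cite{Gel},
and much stronger ones follow from Baker's theory. Only our short derivation is
offered as new. Siegel's lemma followed by a Wronskian is the classical method
of Thue and Siegel, and our auxiliary polynomial is related to Mahler's
approximants to binomial functions~\cite{Mah}. Bombieri~\cite{Bom} showed that
the Thue--Siegel method can replace linear forms in logarithms. The closest
precedent is the elementary treatment of the non-Archimedean case by Bombieri
and Cohen~\cite{BC}. A preliminary pigeonhole step like ours appears
in~\cite{Bom} and in the work of Bilu and Bugeaud~\cite{BB}.

The Skolem Problem at order four is now known to be in
$\mathbf{coRP}$~\cite{BOW}. Recent preprints~\cite{Bacc,JH} announce its
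decidability at every order. They find their cutoffs by proof search and give no
complexity bound. We use none of these results.

\section{Paper outline}\label{sec:outline}

Let $\|I\|\ge2$ be the bit length of the input and let $d=\dim\V$. We write
$\poly$ for a quantity bounded by $\|I\|^c$, where the absolute constant $c$ may
change from one occurrence to the next. We prove the two main theorems
of~\cite{COW}.

\begin{theorem}\label{thm:bound}
There is a bound $N=2^{\poly}$ such that every positive instance with $d\le3$
has a witness $n<N$.
\end{theorem}

\begin{theorem}\label{thm:complexity}
The Orbit Problem is in $\nprp$ for $d\le3$, and in $\mathbf{PTIME}$ for $d=1$.
\end{theorem}

In~\cite{COW} the bound of Theorem~\ref{thm:bound} is printed as
$2^{O(\|I\|)}$. It is obtained there by applying an exponential bound to
sequences of description length $\|I\|^{O(1)}$, so the bound established is the
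one stated above. We do not claim an exponent linear in $\|I\|$.

Section~\ref{sec:reduction} reduces an instance to a family of exponential sums.
Section~\ref{sec:one} gives the algorithm for $d=1$, and
Section~\ref{sec:three} proves Theorem~\ref{thm:bound}. The number theory is in
the Appendix, which does not depend on these sections. In particular,
Appendix~\ref{app:tools} recalls the height $h$ of an algebraic number.

Let $\B$ be the $m\times d$ matrix whose columns are the given basis of $\V$.
Clearing denominators in $\A$, $\x$ and $\B$ preserves the witnesses and
enlarges the input polynomially, so we assume that all three have integer
entries.

The $\nprp$ bound follows from Theorem~\ref{thm:bound}. Guess $n<N$ in binary
and put $\boldsymbol{C}=[\A^n\x\mid\B]$. Then $n$ is a witness exactly when
$\det(\boldsymbol{C}^T\boldsymbol{C})=0$. Repeated squaring gives a
division-free arithmetic circuit of polynomial size for this integer. Testing
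whether such a circuit evaluates to zero is in $\mathbf{coRP}$~\cite{Sch}, so
one oracle query checks the guess.

\section{Reduction}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Let $d\le3$. There is a family $\U$ of at most $m^{2(d+1)}$ sequences such that,
for all $n\in\N$,
\[
\A^{m+n}\x\in\V\quad\Longleftrightarrow\quad u_n=0\text{ for every }u\in\U .
\]
Each $u\in\U$ has the form
\begin{equation}\label{eq:minor}
u_n=P_1(n)\lambda_1^n+\dots+P_{d+1}(n)\lambda_{d+1}^n .
\end{equation}
Here the $\lambda_i$ are non-zero, not necessarily distinct, and generate a
number field $K$ of degree at most $m^{d+1}$, and $P_i\in K[X]$ has degree less
than $m$. The $\lambda_i$ and the coefficients of the $P_i$ have height $\poly$.
For $d=1$ the family can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $\A$. For each root $\lambda$, of
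multiplicity $m_\lambda$, put
$g_\lambda=\chi/(X-\lambda)^{m_\lambda}\in\Z[\lambda][X]$. Stack the matrices
$g_\lambda(\A)$ to form a matrix $\boldsymbol{G}$ with $m$ columns and at most
$m^2$ rows. The $g_\lambda$ have no common root, so they generate the unit ideal
of $\C[X]$, and hence $\boldsymbol{G}$ is injective.

A row $\boldsymbol{g}$ of $g_\lambda(\A)$ satisfies
$\boldsymbol{g}(\A-\lambda\boldsymbol{I})^m=0$ by the Cayley--Hamilton theorem.
The binomial theorem therefore gives
\begin{equation}\label{eq:row}
\boldsymbol{g}\A^{m+n}\x
=\lambda^n\sum_{j<m}\binom{m+n}{j}\lambda^{m-j}\,
\boldsymbol{g}(\A-\lambda\boldsymbol{I})^j\x ,
\end{equation}
which is $\lambda^n$ times a polynomial in $n$. If $\lambda=0$ this polynomial
is zero, and we replace the factor $\lambda^n$ by $1^n$.

Now $\A^{m+n}\x\in\V$ if and only if $\boldsymbol{G}\,[\A^{m+n}\x\mid\B]$ has
rank at most $d$, that is, all its minors of order $d+1$ vanish. Let $\U$
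consist of these minors. Expanding one along its first column and
using~\eqref{eq:row} gives~\eqref{eq:minor}.

The eigenvalues of $\A$ are algebraic integers of modulus at most $2^{\poly}$.
By the formulas above, so are the coefficients of each $m!\,P_i$. The same holds
for their Galois conjugates, which are given by the same formulas at other
eigenvalues. This bounds the heights.

For $d=1$ a minor involves two eigenvalues $\lambda,\mu$. We construct
$\Q(\lambda,\mu)$ by factoring $\chi$ over $\Q$ and then over $\Q(\lambda)$,
which takes polynomial time~\cite{LLL,Len}, and evaluate the formulas in that
field. No complex embedding need be chosen, as conjugate sequences have the same
zeros.
\end{proof}

\section{One-dimensional target space}\label{sec:one}

Let $d=1$. We test the exponents below $m$ directly, and it remains to decide
whether the sequences in $\U$ have a common zero. For $u\in\U$, the equation
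$u_n=0$ reads
\[
P_1(n)\alpha^n+P_2(n)=0,\qquad\text{where }\alpha=\lambda_1/\lambda_2 .
\]
Discard $u$ if $P_1=P_2=0$. Otherwise we compute its zero set in polynomial
time, as the union of a finite list and at most one residue class. Note that the
integer roots of a non-zero polynomial over $K$ can be found by expanding it in
a basis of $K$ over $\Q$ and factoring. Also, if $\alpha$ is a root of unity
then its order is at most $2m^4$, so we can tell which of the following cases
holds.

\emph{Case I: $\alpha$ is a root of unity, of order $\ell$.} For $0\le r<\ell$,
the zeros $n\equiv r\pmod\ell$ are the roots of $\alpha^rP_1+P_2$ in that class.
At most one of these $\ell$ polynomials is zero, and it contributes a whole
class. The others contribute a finite list.

\emph{Case II: $\alpha$ is not a root of unity.} A zero $n$ is either a common
root of $P_1$ and $P_2$, or satisfies $\alpha^n=-P_2(n)/P_1(n)$. In the latter
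event $n\,h(\alpha)\le\poly\cdot\log(n+2)$ by~\eqref{eq:polyfacts}, so
$n\le\poly$ by Lemma~\ref{lem:height}. We try all such $n$.

A common zero either appears on one of the lists or lies in a residue class
supplied by every remaining $u$. We test each listed number against all the zero
sets. Finally, by the Chinese Remainder Theorem, classes $r_i\bmod\ell_i$ have a
common element exactly when $r_i\equiv r_j\pmod{\gcd(\ell_i,\ell_j)}$ for all
$i,j$. This proves the $\mathbf{PTIME}$ part of Theorem~\ref{thm:complexity}.

\section{Two- and three-dimensional target spaces}\label{sec:three}

We prove Theorem~\ref{thm:bound} by one argument for all $d\le3$. Put
$L=(2m^8)!\le2^{\poly}$. The order of every root of unity in a field $K$ of
Lemma~\ref{lem:reduction} divides $L$. We claim that there is $N_0=2^{\poly}$
such that
\begin{center}
if $u\in\U$, $n>N_0$ and $u_n=0$, then $u_{n'}=0$ for all $n'\in\N$ with
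$n'\equiv n\pmod L$.
\end{center}
The theorem follows: if $m+n$ is a witness with $n>N_0$, then so is
$m+(n\bmod L)$.

Fix $u$ as in~\eqref{eq:minor} and a zero $n$ of $u$. Write $\lambda\sim\mu$ if
$\lambda/\mu$ is a root of unity. Among the $\lambda_i$ choose representatives
$\mu_1,\dots,\mu_t$ of their classes, so that $t\le4$. For $n'\equiv n\pmod L$
we have
\[
u_{n'}=\sum_{j=1}^tQ_j(n')\mu_j^{n'},\qquad\text{where }
Q_j=\sum_{i\,:\,\lambda_i\sim\mu_j}(\lambda_i/\mu_j)^nP_i\in K[X].
\]
Roots of unity have height zero, so the coefficients of the $Q_j$ have height
$\poly$, whatever $n$ is.

It suffices to show that $n\le2^{\poly}$ if some $Q_j$ is not the zero
polynomial. If $n$ is a root of that polynomial, this follows
from~\eqref{eq:polyfacts}. Otherwise delete the vanishing terms from the
equation $\sum_jQ_j(n)\mu_j^n=0$. At least one term remains.
By~\eqref{eq:polyfacts}, Theorem~\ref{thm:skolem} applies with $D=\poly$ and
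$H=\poly\cdot\log(n+2)$. It gives $n\le2^{\poly}\log(n+2)$, and hence
$n\le2^{\poly}$. This proves the claim, and with it Theorems~\ref{thm:bound}
and~\ref{thm:complexity}.

\appendix

\section{Mathematical techniques}\label{app:tools}

By an \emph{absolute value} we mean one on $\overline{\Q}\subset\C$ that extends
the usual or a $p$-adic absolute value of $\Q$. Each satisfies the triangle
inequality, and $|a|_v\le|a|$ for $a\in\Z$. The Archimedean ones have the form
$|z|_v=|\sigma(z)|$ for an automorphism $\sigma$ of $\overline{\Q}$. The
\emph{height} of an element $z$ of a number field $K$ is
\[
h(z)=\frac1{[K:\Q]}\sum_v[K_v:\Q_v]\,\log\max(1,|z|_v),
\]
where $v$ runs over the places of $K$. It does not depend on $K$, and conjugate
numbers have equal heights. An algebraic integer whose conjugates all have
modulus at most $C\ge1$ has height at most $\log C$.

For an integer polynomial $P$, let $|P|_1$ be the sum of the moduli of its
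coefficients. The following facts are in~\cite[Chapter~3]{Wal}. For non-zero
$y,z$ and $n\in\Z$ we have $h(yz)\le h(y)+h(z)$ and $h(z^n)=|n|\,h(z)$. For
non-zero $P\in\Z[X_1,\dots,X_r]$,
\begin{equation}\label{eq:heightpoly}
h(P(z_1,\dots,z_r))\le\log|P|_1+\sum_i(\deg_{X_i}P)\,h(z_i).
\end{equation}
If $z\ne0$ has degree at most $D$, then every absolute value satisfies
\emph{Liouville's inequality}
\begin{equation}\label{eq:liouville}
e^{-Dh(z)}\le|z|_v\le e^{Dh(z)} .
\end{equation}
Let $Q\ne0$ be a polynomial of degree less than $m$ whose coefficients have
height at most $H$ and lie in a field of degree at most $D$. For $n\in\N$,
\eqref{eq:heightpoly}, \eqref{eq:liouville} and Cauchy's root bound give
\begin{equation}\label{eq:polyfacts}
h(Q(n))\le m\bigl(H+\log(n+1)\bigr),\qquad\text{and}\qquad
Q(n)=0\ \Longrightarrow\ n\le1+e^{2DH}.
\end{equation}
A root of unity of degree at most $D$ has order at most $2D^2$, because Euler's
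function satisfies $\varphi(\ell)\ge\sqrt{\ell/2}$.

We also use \emph{Siegel's lemma}, a consequence of the pigeonhole
principle~\cite[Lemma~2.9.1]{BG}: a system of $a$ homogeneous linear equations
in $b>a$ unknowns, with integer coefficients of modulus at most $C\ge1$, has a
non-zero integer solution with entries of modulus at most $(bC)^{a/(b-a)}$.

The next lemma is a quantitative form of Kronecker's theorem. The argument is
Dobrowolski's~\cite{Dob}.

\begin{lemma}\label{lem:height}
If $z\ne0$ has degree $D$ and is not a root of unity, then $h(z)>1/(12D^3)$. In
particular, $|z|_v\ne1$ for some absolute value $v$.
\end{lemma}

\begin{proof}
Suppose $h(z)\le1/(12D^3)$. Then $z$ is an algebraic integer, since otherwise
one finite place would contribute at least $(\log2)/D$ to its height. Choose a
prime $p$ with $6D<p<12D$, and let $s_j\in\Z$ be the sum of the $j$-th powers of
the conjugates of $z$. For $1\le j\le D$ we have $|s_j|,|s_{jp}|\le eD<p/2$
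by~\eqref{eq:liouville}, and $s_{jp}\equiv s_j^p\equiv s_j\pmod p$. Hence
$s_{jp}=s_j$. By Newton's identities, raising to the $p$-th power permutes the
conjugates of $z$. So $z$ is a root of unity, a contradiction.
\end{proof}

\section{Skolem Problem: main result and outline}\label{app:skolem}

\begin{theorem}\label{thm:skolem}
Let $1\le t\le4$, $D\ge2$ and $H\ge1$. Let $a_1,\dots,a_t$ and
$\lambda_1,\dots,\lambda_t$ be non-zero elements of a number field of degree at
most $D$, with $h(a_i)\le H$ and $h(\lambda_i)\le D$. Suppose that no
$\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity. If $n\in\N$ and
\[
a_1\lambda_1^n+\dots+a_t\lambda_t^n=0,
\]
then $n\le2^{D^{O(1)}}H$, where the implied constant is absolute.
\end{theorem}

Appendix~\ref{app:approx} shows that $\alpha^n$ cannot be exponentially close to
$\beta$ once $n$ is large compared with $h(\beta)$. Appendix~\ref{app:four}
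chooses an absolute value at which the equation above says that it is.

\section{Powers close to a given number}\label{app:approx}

We first construct a polynomial that does not vanish at a given point
$(\xi,\eta)$, but is very small there if $\xi$ is close to $1$ and $\eta$ is
very close to $\xi^k$.

\begin{lemma}\label{lem:aux}
Let $M\ge100$, $q\ge1$, $R\ge4$ and $k$ be integers with $R\le k\le MR$, and put
$T=qR$. Let $\xi,\eta\in\C$ be non-zero, with $\xi\ne1$. There are
$P\in\Z[X,Y]$ and $G\in\Z[X]$ with $\deg_XP<R$ and $\deg_YP<4q$ such that
\[
P(\xi,\eta)\ne0,\qquad P(X,X^k)=(X-1)^TG(X),\qquad |P|_1,\,|G|_1\le M^{24T}.
\]
\end{lemma}

\begin{proof}
Let $r$ and $s$ range over $0\le r<R$ and $0\le s<4q$. The $4T$ exponents
$\nu=r+sk$ are distinct and less than $4MT$. As $M\ge e^4$, they satisfy
\begin{equation}\label{eq:binom}
\binom\nu j\le M^j(1+1/M)^\nu\le M^{3T}e^{4T}\le M^{4T}\qquad(0\le j\le3T).
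\end{equation}
By Siegel's lemma there are integers $c_{rs}$, not all zero, with
$|c_{rs}|\le(4T\cdot M^{4T})^3\le M^{15T}$ and
$\sum_{r,s}c_{rs}\binom{r+sk}{j}=0$ for $0\le j<3T$. Put
\[
F_s=X^{sk}\sum_rc_{rs}X^r,\qquad F=\sum_sF_s,\qquad
F_*=\sum_s(\eta\xi^{-k})^sF_s .
\]
By construction $F$ vanishes at $1$ to order at least $3T$. The non-zero $F_s$
have distinct degrees, so they are linearly independent and $F_*\ne0$. Let $j$
be the exact order of vanishing of $F_*$ at $\xi$.

We claim that $j\le2T$. Let $\ell\le4q\le T$ be the number of non-zero $F_s$.
Their Wronskian
\[
W=\det\bigl(X^iF_s^{(i)}\bigr)_{0\le i<\ell,\ F_s\ne0}
\]
is non-zero by linear independence. Column $s$ consists of $X^{sk}$ times
polynomials of degree less than $R$. Hence $W$ has at most
$\ell(R-1)\le4T-\ell$ non-zero roots, counted with multiplicity. Replacing one
$F_s$ by $F$ or by $F_*$ multiplies $W$ by a non-zero constant. So $W$ vanishes
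to order at least $3T-\ell$ at $1$, and to order at least $j-\ell$ at $\xi$.
Since $\xi\ne0,1$, we get $(3T-\ell)+(j-\ell)\le4T-\ell$. Thus
$j\le T+\ell\le2T$.

Now take
\[
P=\sum_{r,s}c_{rs}\binom{r+sk}{j}X^rY^s .
\]
Then $P(\xi,\eta)=\xi^jF_*^{(j)}(\xi)/j!\ne0$. Also
$P(X,X^k)=X^jF^{(j)}(X)/j!$ vanishes at $1$ to order at least $3T-j\ge T$, which
defines $G$. By~\eqref{eq:binom},
$|P|_1\le4T\cdot M^{15T}M^{4T}\le M^{20T}$.

Finally, the quotient of $X^\nu$ on division by $X-1$ is
$1+X+\dots+X^{\nu-1}$. By iteration, its quotient on division by $(X-1)^T$ has
non-negative coefficients. Their sum is the value of that quotient at $1$,
namely $\binom\nu T$. Hence $|G|_1\le M^{4T}|P|_1\le M^{24T}$.
\end{proof}

For an absolute value $v$, put $p_v=p$ if $v$ is $p$-adic and $p_v=7$ if $v$ is
Archimedean.

\begin{lemma}\label{lem:approx}
Let $\alpha,\beta$ be non-zero elements of a number field $K$ of degree at most
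$D$. Suppose that $|\alpha|_v=1$ and that $\alpha$ is not a root of unity. Let
$0<\varepsilon\le1$ and $M=\lceil(120D/\varepsilon)^2e^{h(\alpha)}\rceil$. If
$n\in\N$ and $|\alpha^n-\beta|_v\le e^{-\varepsilon n}$, then
\[
n\le(p_vM)^{122D^2}\,(1+h(\beta)).
\]
\end{lemma}

\begin{proof}
Put $\theta=M^{-60D}$. The choice of $M$, with $\log M\le\sqrt M$, gives
\begin{equation}\label{eq:M}
\log M\ge\max(1,h(\alpha))\qquad\text{and}\qquad e^{-\varepsilon M/2}\le\theta .
\end{equation}

There is an integer $q$ with $1\le q\le(p_v/\theta)^D$ and
$|\alpha^q-1|_v\le\theta$. If $v$ is Archimedean, cut the unit circle into
$7/\theta$ equal arcs and apply the pigeonhole principle to the powers of
$\sigma(\alpha)$. If $v$ is $p$-adic, let $\mathcal O$ be its valuation ring in
$K$ and let $a$ be the least integer with $p^{-a}\le\theta$. Take for $q$ the
order of the unit $\alpha$ in $\mathcal O/p^a\mathcal O$, a ring with at most
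$p^{aD}\le(p/\theta)^D$ elements.

Write $n=qk+b$ with $0\le b<q$, and put
\[
\xi=\alpha^q,\qquad\eta=\beta\alpha^{-b},\qquad R=\lceil k/M\rceil,\qquad T=qR .
\]
It is enough to show that $R<4(q+h(\beta))$. For then
$n<q(MR+1)\le5Mq^2(1+h(\beta))$, and $5Mq^2\le(p_vM)^{122D^2}$.

Suppose instead that $R\ge4(q+h(\beta))$. Then $k>3M$, so $R\le k\le MR\le2k$
and $MT\le2n$. By~\eqref{eq:M},
\[
|\xi^k-\eta|_v=|\alpha^n-\beta|_v\le e^{-\varepsilon MT/2}\le\theta^T .
\]
As $\alpha$ is not a root of unity, $\xi\ne1$. Let $P$ and $G$ be given by
Lemma~\ref{lem:aux}. We estimate the non-zero number $P(\xi,\eta)\in K$ in two
ways.

By~\eqref{eq:heightpoly}, \eqref{eq:M} and the assumption on $R$,
\[
h(P(\xi,\eta))\le24T\log M+Rq\,h(\alpha)+4q\bigl(h(\beta)+q\,h(\alpha)\bigr)
\le26T\log M .
\]
Liouville's inequality gives $|P(\xi,\eta)|_v\ge M^{-26DT}$.

On the other hand, $|\xi|_v=1$, so
$|P(\xi,\xi^k)|_v=|\xi-1|_v^T\,|G(\xi)|_v\le M^{24T}\theta^T$. Moreover
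$|\eta|_v\le2$, so $|\eta^s-\xi^{ks}|_v\le2^s\theta^T\le2^T\theta^T$ for
$0\le s<4q$. Therefore
\[
|P(\xi,\eta)|_v\le(1+2^T)M^{24T}\theta^T\le M^{25T}\theta^T\le M^{-35DT},
\]
which contradicts the lower bound.
\end{proof}

\section{Sums of at most four terms}\label{app:four}

\begin{lemma}\label{lem:place}
Let $2\le t\le4$, and let $\lambda_1,\dots,\lambda_t$ be non-zero algebraic
numbers such that no $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity.
There is an absolute value $v$ for which the numbers $|\lambda_i|_v$ are not all
equal and their maximum is attained at most twice.
\end{lemma}

\begin{proof}
For $t\le3$, any $v$ with $|\lambda_1|_v\ne|\lambda_2|_v$ will do, and one
exists by Lemma~\ref{lem:height}.

Let $t=4$. If the complex modulus fails, we may assume that
$|\lambda_1|=|\lambda_2|=|\lambda_3|$. Choose $v$ with
$|\lambda_1|_v\ne|\lambda_2|_v$, say $|\lambda_1|_v<|\lambda_2|_v$. If $v$ also
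fails, then $|\lambda_2|_v=|\lambda_3|_v$. Consider the absolute value
$|z|_w=|\overline z|_v$. The product
$|\lambda_i|_v|\lambda_i|_w=|\lambda_i\overline{\lambda_i}|_v$ is the same for
$i=1,2,3$. Hence $|\lambda_1|_w>|\lambda_2|_w=|\lambda_3|_w$, and only
$\lambda_1$ and $\lambda_4$ can attain the maximum for $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skolem}]
The equation forces $t\ge2$. Take $v$ from Lemma~\ref{lem:place}, and renumber
so that $|\lambda_1|_v\ge\dots\ge|\lambda_t|_v$. Then
$|\lambda_1/\lambda_i|_v>1$ for $i=t$ and for all $i\ge3$.

Put $\varepsilon=\frac12e^{-5D^3}$. We check that $|z|_v\ge e^{2\varepsilon}$
for every $z=\lambda_1/\lambda_i$ with $|z|_v>1$, and that $p_v\le e^{2D^3}$.
Note that $h(z)\le2D$. If $v$ is $p$-adic, its ramification index is at most
$D$, so $p^{1/D}\le|z|_v\le e^{2D^2}$ by~\eqref{eq:liouville}. This gives both
claims. If $v$ is Archimedean, then $|z|_v^2-1=\sigma(z)\overline{\sigma(z)}-1$
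is a positive algebraic number of degree at most $D^2$ and height at most
$4D+1$. By~\eqref{eq:liouville} it is at least $e^{-D^2(4D+1)}$, so
$\log|z|_v\ge\frac14e^{-D^2(4D+1)}\ge2\varepsilon$.

We may assume that $n>5DH/\varepsilon$, since otherwise we are done. Put
$\alpha=\lambda_2/\lambda_1$ and $\beta=-a_1/a_2$. Dividing the equation by
$a_2\lambda_1^n$ and using~\eqref{eq:liouville}, we obtain
\[
|\alpha^n-\beta|_v
\le\sum_{3\le i\le t}|a_i/a_2|_v\,|\lambda_i/\lambda_1|_v^n
\le2e^{2DH}e^{-2\varepsilon n}\le e^{-\varepsilon n}.
\]
If $|\alpha|_v<1$, then $|\alpha^n|_v\le e^{-2\varepsilon n}$, and so
$|\beta|_v\le2e^{-\varepsilon n}<e^{-2DH}$. This
contradicts~\eqref{eq:liouville}, as $h(\beta)\le2H$. Hence $|\alpha|_v=1$ and
Lemma~\ref{lem:approx} applies. Its parameters $p_v$ and $M$ are both at most
$2^{O(D^3)}$, so $n\le2^{O(D^5)}H$.
\end{proof}

\begin{thebibliography}{99}\small

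\bibitem{Bacc} F.~Baccetti. The Skolem problem in arbitrary order and positivity
for simple recurrences. arXiv:2612.33319, 2026.

\bibitem{Bac} P.~Bacik. Completing the picture for the Skolem Problem on order-4
linear recurrence sequences. \emph{TheoretiCS}, Article 28, 2025.
arXiv:2409.01221.

\bibitem{BOW} P.~Bacik, J.~Ouaknine and J.~Worrell. On the complexity of the
Skolem Problem at low orders. arXiv:2507.11234, 2025.

\bibitem{BV} P.~Bacik and A.~Varonka. On the Subspace Orbit Problem and the
Simultaneous Skolem Problem. In \emph{Proc.\ LICS}, 2026. arXiv:2601.18349.

\bibitem{Bilu} Yu.~Bilu. Skolem Problem for linear recurrence sequences with 4
dominant roots (after Mignotte, Shorey, Tijdeman, Vereshchagin and Bacik).
arXiv:2501.16290, 2025.

\bibitem{BB} Yu.~Bilu and Y.~Bugeaud. D\'emonstration du th\'eor\`eme de
Baker--Feldman via les formes lin\'eaires en deux logarithmes. \emph{J.~Th\'eor.
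Nombres Bordeaux} 12 (2000), 13--23.

\bibitem{Bom} E.~Bombieri. Effective Diophantine approximation on
$\mathbb{G}_m$. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}~(4) 20 (1993),
61--89.

\bibitem{BC} E.~Bombieri and P.~B. Cohen. An elementary approach to effective
Diophantine approximation on $\mathbb{G}_m$. In \emph{Number Theory and
Algebraic Geometry}, LMS Lecture Note Series 303, Cambridge University Press,
2003.

\bibitem{BG} E.~Bombieri and W.~Gubler. \emph{Heights in Diophantine Geometry}.
Cambridge University Press, 2006.

\bibitem{COW} V.~Chonev, J.~Ouaknine and J.~Worrell. On the complexity of the
Orbit Problem. \emph{J.~ACM} 63(3), 2016. arXiv:1303.2981.

\bibitem{Dob} E.~Dobrowolski. On the maximal modulus of conjugates of an
algebraic integer. \emph{Bull. Acad. Polon. Sci.} 26 (1978), 291--292.

\bibitem{Gel} A.~O. Gelfond. \emph{Transcendental and Algebraic Numbers}. Dover,
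1960.

\bibitem{Har} M.~A. Harrison. \emph{Lectures on Linear Sequential Machines}.
Academic Press, 1969.

\bibitem{JH} W.~Jian and K.~He. Decidability of the Skolem Problem for integer
linear recurrence sequences. arXiv:2612.20482, 2026.

\bibitem{KL} R.~Kannan and R.~J. Lipton. Polynomial-time algorithm for the orbit
problem. \emph{J.~ACM} 33 (1986), 808--821.

\bibitem{Len} A.~K. Lenstra. Factoring polynomials over algebraic number fields.
In \emph{Proc.\ EUROCAL}, LNCS 162, 1983, 245--254.

\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra and L.~Lov\'asz. Factoring
polynomials with rational coefficients. \emph{Math. Ann.} 261 (1982), 515--534.

\bibitem{Mah} K.~Mahler. Ein Beweis des Thue-Siegelschen Satzes \"uber die
Approximation algebraischer Zahlen f\"ur binomische Gleichungen. \emph{Math.
Ann.} 105 (1931), 267--276.

\bibitem{MST} M.~Mignotte, T.~N. Shorey and R.~Tijdeman. The distance between
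terms of an algebraic recurrence sequence. \emph{J.~Reine Angew. Math.} 349
(1984), 63--76.

\bibitem{Sch} A.~Sch\"onhage. On the power of random access machines. In
\emph{Proc.\ ICALP}, LNCS 71, 1979, 520--529.

\bibitem{Ver} N.~K. Vereshchagin. Occurrence of zero in a linear recursive
sequence. \emph{Math. Notes} 38 (1985), 609--615.

\bibitem{Wal} M.~Waldschmidt. \emph{Diophantine Approximation on Linear
Algebraic Groups}. Springer, 2000.

\end{thebibliography}

\end{document}
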